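\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\T}{\mathsf{T}_{\alpha}}
\newcommand{\dgcat}{\mathsf{dgcat}}
\newcommand{\Talg}{\mathsf{T}_{\alpha}\text{-}\mathsf{alg}}
\newcommand{\dgex}{\mathsf{dgcat}_{ex,\alpha}}
\newcommand{\cone}{\mathsf{cone}}

\begin{document}

\title[Exact $\alpha$-cocomplete DG categories]{A short construction of the model structure on exact $\alpha$-cocomplete DG categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{DG category, Quillen model structure, mapping path category, chosen colimits, well-generated algebraic triangulated category}

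\begin{abstract}
We give a short proof of Tabuada's theorem that DG categories with chosen suspensions, cosuspensions, cones and $\alpha$-small sums form a cofibrantly generated Quillen model category.

The four kinds of choices lift to the mapping path category of a DG functor by solving one linear system, and all compatibilities follow from the uniqueness of the solution. The model structure on small DG categories is not assumed: it comes out of the same argument.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Neeman's well-generated triangulated categories \cite{Neeman} are those which are $\alpha$-compactly generated for some regular cardinal $\alpha$. Porta \cite{Porta} describes the algebraic ones by means of small dg categories which have shifts, cones and $\alpha$-small sums up to homotopy.

In \cite{Tab}, Tabuada considers dg categories in which these constructions exist strictly and have been chosen. They form a category $\dgex$, with forgetful functors
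$$\dgex\stackrel{U_1}{\longrightarrow}\Talg\stackrel{U}{\longrightarrow}\dgcat\,,$$
where $\T$ is the monad of $\alpha$-small sums. His main theorem states that $\dgex$ and $\Talg$ are cofibrantly generated model categories, with weak equivalences and fibrations detected in $\dgcat$, and that $U_1$ and $U$ are right Quillen functors.

The proof in \cite{Tab}, see also \cite{thesis}, starts from two earlier theorems: the model structure on $\dgcat$, obtained in \cite{cras} by computing and filtering pushouts, and the construction of its path objects \cite{path}. The model structure is then transferred twice. Between the two transfers, cocompleteness of $\dgex$ is obtained from a transfinite construction, Beck's monadicity theorem and a theorem on colimits of algebras.

In this paper we prove the same theorem, for the same categories and over any commutative ring, in a single step. The starting point is that a sum, a shift and a cone are all coproducts in the underlying \emph{graded} category; they differ only in the degrees and differentials prescribed for the injections. This has two consequences:
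\begin{itemize}
\item[-] The whole structure is given by operations and equations. One cardinality bound then yields all colimits and both left adjoints (proposition~\ref{colimits}).
\item[-] To form any of these objects in the mapping path category of a morphism, one only has to find an arrow out of a graded coproduct, and its components are prescribed (lemma~\ref{key}). Since this arrow is unique, associativity and the preservation of choices are automatic.
\end{itemize}
A morphism which lifts against fibrations therefore provides a section of its mapping path category, and the components of this section are a quasi-inverse and the required homotopy. This is all that Kan's recognition theorem needs beyond a description of the generators (theorem~\ref{main}).

We use neither the theorem of \cite{cras} nor that of \cite{path}, no monadicity theorem and no homotopy category of a model category, and we compute no pushout. The two general tools are Freyd's adjoint functor theorem and the recognition theorem, on both of which the original proof also rests.

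\section{Acknowledgments}
Several ingredients are borrowed. Proving acyclicity by means of paths is Quillen's idea \cite{Quillen}. Our mapping path category is the relative form of the path category of \cite{Drinfeld} \cite{path}, and a full subcategory of a gluing in the sense of \cite{KL}. The arrow which lemma~\ref{key} produces for a cone is the matrix of \cite[Prop.~7.5]{Tab}. Lemma~\ref{algebras} is an instance of a known fact on colimit monads \cite{Kock}, and the computation of $R\theta$ in its proof follows \cite[Prop.~4.2]{Tab}. The generators of section~\ref{model} and lemma~\ref{generators} are the elementary part of \cite{cras}.

The graded view of cones goes back to Bondal and Kapranov \cite{BK}, and proposition~\ref{colimits} is the usual argument for essentially algebraic theories \cite{AR}. The closest analogue of section~\ref{paths} is the use of the pseudolimit of an arrow in two-dimensional monad theory \cite{BKP} \cite{Lack}. For related applications of path objects, which start from an existing model structure, see \cite{Bourke} \cite{Stanculescu}.

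\section{Preliminaries}
Fix a commutative ring $k$ and an infinite regular cardinal $\alpha$. Let $\dgcat$ be the category of small dg $k$-categories, the empty one included. Differentials have degree $1$, morphisms are homogeneous, and $\widehat{X}$ is the right dg module represented by $X$.

A closed morphism $f$ of degree $0$ in $\A$ is a \emph{homotopy equivalence} if it is invertible in $\mathsf{H}^0(\A)$. By Yoneda's lemma, each of the following is an equivalent condition: $\A(f,W)$ is a quasi-isomorphism for all $W$; $\A(W,f)$ is a quasi-isomorphism for all $W$; the module $\cone(\widehat{f})$ has a \emph{contraction}, that is, an endomorphism $c$ of degree $-1$ with $dc=1$.

A dg functor $G$ is a \emph{quasi-equivalence} if $\mathsf{H}^*(G)$ is fully faithful and $\mathsf{H}^0(G)$ is essentially surjective. It is a \emph{fibration} if it is surjective on complexes of morphisms and every homotopy equivalence $GX\to Y'$ is the image of a homotopy equivalence $X\to Y$. (It is the same to ask for lifts in $\mathsf{H}^0$, since these can be corrected by a boundary.)

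We recall the categories of \cite{Tab}. A \emph{sequence} is a family indexed by an ordinal smaller than $\alpha$. The objects of the dg category $\T(\A)$ are the sequences of objects of $\A$, and its morphisms $(X_i)\to(Y_j)$ are the matrices in $\prod_i\bigoplus_j\A(X_i,Y_j)$. One-term sequences and concatenation give the unit $\eta$ and the multiplication $\mu$ of a monad $\T$, whose category of algebras is $\Talg$.

\begin{definition}[\cite{Tab}]\label{exact}
An object of $\dgex$ is a $\T$-algebra together with a representation of each of the modules
$$\widehat{X}[1]\,,\qquad \widehat{X}[-1]\,,\qquad \cone(\widehat{m})\,,$$
where $X$ runs through the objects and $m$ through the closed morphisms of degree $0$. A representation of $M$ is an object $Z$ with an isomorphism of dg modules $M\to\widehat{Z}$. Morphisms are the morphisms of algebras which preserve these choices.
\end{definition}

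In \cite[\S7]{Tab} the choices are recorded as three morphisms out of coproducts of free algebras; by adjunction these are the same data.

\section{Sums, shifts and cones as graded coproducts}
In this section we put all the choices in a common form, and deduce the existence of colimits and free objects.

\begin{definition}\label{basis}
A \emph{basis} of an object $Z$ of $\A$ is a family of morphisms $\iota_i:X_i\to Z$, not necessarily closed, such that the map
$$\A^n(Z,W)\longrightarrow\prod_i\A^{n+|\iota_i|}(X_i,W)\,,\qquad g\longmapsto(g\iota_i)\,,$$
is bijective for all $W$ and $n$. We write $(g_i)\mapsto[g_i]$ for its inverse. An object with a basis $(Z,\iota_i)$ is
\begin{itemize}
\item[-] a \emph{sum} of the sequence $(X_i)$ if $|\iota_i|=0$ and $d\iota_i=0$ for all $i$;
\item[-] a \emph{suspension}, resp.\ \emph{cosuspension}, of $X_0$ if the basis is a single morphism $\iota_0$, of degree $-1$, resp.\ $1$, and $d\iota_0=0$;
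\item[-] a \emph{cone} of a closed morphism $m:X_0\to X_1$ of degree $0$ if the basis is a pair $\iota_0,\iota_1$, of degrees $-1,0$, with $d\iota_0=\iota_1m$ and $d\iota_1=0$.
\end{itemize}
We call the sequence, the object or the morphism the \emph{input} of the construction.
\end{definition}

\begin{remark}
The last two items are the representations of definition~\ref{exact}. Indeed, by Yoneda's lemma a family with these degrees and differentials is a morphism of dg modules $M\to\widehat{Z}$, where $M=\widehat{X_0}[\pm1]$ or $\cone(\widehat{m})$. As a graded module, $M$ is a finite sum of shifts of the $\widehat{X_i}$. So this morphism is invertible if and only if there are $\pi_i:Z\to X_i$ with $\pi_j\iota_i=\delta_{ij}$ and $\sum\iota_i\pi_i=1$, that is, if and only if $(\iota_i)$ is a basis.
\end{remark}

Call a choice of a sum for every sequence \emph{associative} if
\begin{itemize}
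\item[(i)] the chosen sum of a one-term sequence $(X)$ is $(X,1_X)$;
\item[(ii)] whenever $(Z_i,\iota_{ij})$ is the chosen sum of $(X_{ij})_j$ and $(Z,\iota_i)$ that of $(Z_i)_i$, the chosen sum of the concatenated sequence is $(Z,\iota_i\iota_{ij})$.
\end{itemize}

\begin{lemma}\label{algebras}
A $\T$-algebra is the same as a dg category with an associative choice of sums. The morphisms of algebras are the dg functors preserving the choice.
\end{lemma}

\begin{proof}
Let $R:\T(\A)\to\A$ be an algebra and $X=(X_i)$ a sequence, with coordinate inclusions $e_i:\eta X_i\to X$. We claim that the closed morphisms $\iota_i=Re_i$ form a basis of $RX$. A family $g_i:X_i\to W$ of degree $n$ is a morphism $X\to\eta W$, and its image $g$ under $R$ satisfies $g\iota_i=g_i$. For uniqueness, put $\theta=(\iota_i):X\to\eta RX$. The $e_i$ form a morphism $\Psi:(\eta X_i)_i\to(X)$ in $\T\T(\A)$ with $\mu\Psi=1$ and $\T(R)\Psi=\theta$, so $R\theta=1$. Hence any $g:RX\to W$ equals $R(\eta(g)\theta)$, which depends only on the $g\iota_i$.

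Condition (i) follows from $R\eta=1$, and (ii) from $R\mu=R\,\T(R)$ evaluated on coordinate inclusions. The sums determine $R$, since for a matrix $u$ we have
$$(Ru)\,\iota_i=\sum_j\iota_j\,u_{ji}\,.$$
Conversely, given an associative choice, this formula defines a dg functor $R$, and (i) and (ii) give the two algebra axioms on comparing both sides on the chosen bases. The same formula gives the assertion on morphisms.
\end{proof}

From now on, $\N$ is any one of $\dgcat$, $\Talg$ and $\dgex$. An object of $\N$ is thus a dg category with certain choices $(Z,\iota_i)$, none in the first case, and a morphism is a dg functor preserving them.

\begin{proposition}\label{colimits}
The category $\N$ is complete and cocomplete. The functors $U$ and $U_1$ preserve $\alpha$-filtered colimits and have left adjoints $F$ and $F_1$.
\end{proposition}

\begin{proof}
Regard an object of $\N$ as a family of sets (its objects, and its morphisms of each degree) with operations. These are the operations of a dg category, together with $Z$ and $\iota_i$ as functions of the input, and $[g_i]$ as a function of the input, $W$ and the $g_i$. There is a set of operations. Each has fewer than $\alpha$ arguments, and its domain is defined by fewer than $\alpha$ equations (matching sources and targets, and $dm=0$). The axioms are equations too, the basis property being
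$$[g_i]\,\iota_j=g_j\,,\qquad[g\iota_i]=g\,.$$
The morphisms of $\N$ are the maps commuting with the operations. Therefore limits and $\alpha$-filtered colimits exist and are computed on the underlying sets, and a subset closed under the operations is a subobject.

Let $\kappa$ be a cardinal, at least the number of operations, with $\kappa^\alpha=\kappa$; there are arbitrarily large ones. Any $\kappa$ elements of an object $\B$ of $\N$ lie in a subobject with at most $\kappa$ elements: apply all operations $\alpha$ times, and use the regularity of $\alpha$. So a cocone from a fixed small diagram to $\B$ factors through a subobject whose size is bounded independently of $\B$. The same holds for a morphism from a fixed object to $U\B$ or $U_1\B$. This is the solution set condition for the diagonal functors $\N\to\N^{\mathsf{C}}$, with $\mathsf{C}$ small, and for $U$ and $U_1$. Since these functors preserve limits, they have left adjoints by Freyd's theorem \cite[V.6]{Macl}.
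\end{proof}

\section{The mapping path category}\label{paths}
In this section we show that a morphism of $\N$ which lifts against the fibrations is a quasi-equivalence. Fix a morphism $G:\A\to\B$ of $\N$.

\begin{definition}
The objects of the dg category $\E$ are the triples $(a,b,f)$, with $a\in\A$, $b\in\B$ and $f:Ga\to b$ a homotopy equivalence. Its morphisms $(a,b,f)\to(a',b',f')$ of degree $n$ are the triples
$$(u,v,h)\in\A^n(a,a')\times\B^n(b,b')\times\B^{n-1}(Ga,b')\,,$$
with composition and differential
\begin{align*}
(u',v',h')(u,v,h)&=(u'u,\ v'v,\ h'\,Gu+(-1)^{|v'|}v'h)\,,\\
d(u,v,h)&=(du,\ dv,\ f'\,Gu-vf-dh)\,.
\end{align*}
We factor $G$ as $\A\stackrel{\Gamma}{\to}\E\stackrel{p}{\to}\B$, where $\Gamma a=(a,Ga,1)$, $\Gamma u=(u,Gu,0)$ and $p$ is the second projection.
\end{definition}

\begin{lemma}\label{key}
Take one of the constructions chosen in $\N$ and an input for it in $\E$, with objects $(a_i,b_i,f_i)$. Let $(a,s_i)$ and $(b,t_i)$ be the choices for its projections to $\A$ and $\B$. There is exactly one homotopy equivalence $f:Ga\to b$ such that
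$$Z=(a,b,f)\,,\qquad \iota_i=(s_i,t_i,0)$$
satisfy definition~\ref{basis} for this input.
\end{lemma}

\begin{proof}
The equations prescribed for $d\iota_i$ hold in the first two components. In the third they read
\begin{equation}\label{system}
f\,Gs_i=
\begin{cases}
t_0f_0+t_1h&\text{for the cone of $(u,v,h)$ and $i=0$,}\\
t_if_i&\text{in every other case.}
\end{cases}
\end{equation}
As $G$ preserves the choices, $(Gs_i)$ is a basis of $Ga$. So \eqref{system} has exactly one solution $f$ of degree $0$.

We check on this basis that $df=0$. In the second case of \eqref{system}, $s_i$, $t_i$ and $f_i$ are closed, so $(df)\,Gs_i=0$. In the first case $dh=f_1Gu-vf_0$, so
$$(df)\,Gs_0=d(t_0f_0+t_1h)-f\,Gs_1\,Gu=t_1(vf_0+dh-f_1Gu)=0\,.$$

Next, $f^*:\B(b,W)\to\B(Ga,W)$ is a quasi-isomorphism for every $W$. For a sum or a (co)suspension, the bases identify $f^*$, up to shift, with the product of the quasi-isomorphisms $f_i^*$. For a cone, composition with $t_1$ and $Gs_1$ maps the two complexes onto $\B(b_1,W)$ and $\B(Ga_1,W)$, while composition with $t_0$ and $Gs_0$ identifies the kernels with shifts of $\B(b_0,W)$ and $\B(Ga_0,W)$. By \eqref{system}, $f^*$ induces $f_1^*$ on the quotients and $f_0^*$ on the kernels, and the five lemma applies. Thus $Z$ is an object of $\E$.

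Finally, $(u',v',h')\,\iota_i=(u's_i,\,v't_i,\,h'Gs_i)$. Since $(s_i)$, $(t_i)$ and $(Gs_i)$ are bases, so is $(\iota_i)$.
\end{proof}

\begin{proposition}\label{factor}
With the choices of lemma~\ref{key}, $\E$ is an object of $\N$, the dg functors $\Gamma$ and $p$ are morphisms of $\N$, and $p$ is a fibration.
\end{proposition}

\begin{proof}
An identity $(1,1,0)$ and the basis $(s_is_{ij},t_it_{ij},0)$ of an iterated sum both define sums of the form described in the lemma, by (i) and (ii) in $\A$ and $\B$. By uniqueness they are the chosen ones, so (i) and (ii) hold in $\E$. The functor $p$ preserves the choices by construction. For an input in the image of $\Gamma$ we have $t_i=Gs_i$, $f_i=1$ and $h=0$, so the solution of \eqref{system} is $f=1$. Hence $\Gamma$ preserves the choices.

Clearly $p$ is surjective on complexes of morphisms. A homotopy equivalence $g:b\to b'$ lifts to the closed morphism
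$$(1,g,0):(a,b,f)\longrightarrow(a,b',gf)\,.$$
Composition with it is the map $(u,v,h)\mapsto(u,gv,gh)$. This is a quasi-isomorphism on the subcomplexes $u=v=0$ and on the quotients by them, so the lift is a homotopy equivalence.
\end{proof}

\begin{proposition}\label{acyclic}
If $G$ has the left lifting property with respect to all morphisms of $\N$ which are fibrations, then $G$ is a quasi-equivalence.
\end{proposition}

\begin{proof}
Lifting against $p$ gives $\sigma:\B\to\E$ with $p\sigma=1$ and $\sigma G=\Gamma$. Write $\sigma b=(rb,b,f_b)$ and $\sigma v=(rv,v,h_v)$. Then $r:\B\to\A$ is a dg functor with $rG=1$. If $v:b\to b'$ is closed, so is $\sigma v$, that is,
$$f_{b'}\,Grv-vf_b=dh_v\,.$$
Hence the $f_b$ define an isomorphism $\mathsf{H}^*(Gr)\cong 1$ of degree $0$, and $\mathsf{H}^*(r)$ is quasi-inverse to $\mathsf{H}^*(G)$.
\end{proof}

\section{Homotopy theory of exact $\alpha$-cocomplete DG categories}\label{model}
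In this section we describe the generators and prove the main theorem. For a set $I$ of morphisms, $I$-inj is the class of morphisms with the right lifting property with respect to $I$.

\begin{definition}
View $k$ as a dg category with one object. For a complex $V$, let $\mathbf{2}_V$ have objects $0,1$ with endomorphisms $k$, and $\mathsf{Hom}(0,1)=V$, $\mathsf{Hom}(1,0)=0$. Let $D^n$ be the complex which is $k$-free on $x$ and $dx$, with $|dx|=n$, and let $S^n=k\,dx$. Let $\K$ have objects $0,1$ and be generated by a morphism $f:0\to1$ of degree $0$ and by the four matrix entries of an endomorphism $c$ of degree $-1$ of $\cone(\widehat{f})$, subject to $df=0$ and $dc=1$, \emph{cf.}~\cite[3.7.1]{Drinfeld}. Put
$$I=\{\emptyset\to k\}\cup\{\mathbf{2}_{S^n}\to\mathbf{2}_{D^n}\}_{n\in\mathbb{Z}}\,,\qquad
J=\{k\to\K\}\cup\{\mathbf{2}_{0}\to\mathbf{2}_{D^n}\}_{n\in\mathbb{Z}}\,,$$
where $k\to\K$ picks out the object $0$.
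\end{definition}

\begin{lemma}\label{generators}
In $\dgcat$, the class $J$-$\mathrm{inj}$ consists of the fibrations, and $I$-$\mathrm{inj}$ of the fibrations which are quasi-equivalences.
\end{lemma}

\begin{proof}
Lifting against all $\mathbf{2}_0\to\mathbf{2}_{D^n}$ means surjectivity on complexes of morphisms, and a dg functor out of $\K$ is a homotopy equivalence with a contraction of its cone. So the members of $J$-inj are fibrations. Conversely, let $G$ be a fibration and $f':GX\to Y'$ a homotopy equivalence with a contraction $c'$. Lift $f'$ to a homotopy equivalence $f:X\to Y$, take any contraction $c_0$ of its cone, and lift $c'$ entry by entry to a matrix $c_1$. Then $c=c_1+c_0(1-dc_1)$ satisfies $dc=1$ and $Gc=c'$.

A map of complexes lifts against all $S^n\to D^n$ if and only if it is a surjective quasi-isomorphism \cite[2.3.5]{Hovey}. So $G$ lies in $I$-inj if and only if it is surjective on objects and a surjective quasi-isomorphism on complexes of morphisms. Such a $G$ is a quasi-equivalence. It is a fibration because it is surjective on objects and on cycles, and $\mathsf{H}^0(G)$ reflects isomorphisms. Conversely, a fibration which is a quasi-equivalence is surjective on objects, since every $Y'$ is the target of a homotopy equivalence $GX\to Y'$.
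\end{proof}

We use the recognition theorem \cite[2.1.19]{Hovey} in the following form. In a complete and cocomplete category, let $\mathcal{W}$ be a class of morphisms which contains the identities, is closed under retracts and has the two-out-of-three property. Let $I'$ and $J'$ be sets of morphisms with small domains such that
\begin{itemize}
\item[(a)] $I'\text{-inj}=\mathcal{W}\cap J'\text{-inj}$;
\item[(b)] every morphism with the left lifting property for $J'$-inj lies in $\mathcal{W}$.
\end{itemize}
Then there is a model structure with weak equivalences $\mathcal{W}$, generating cofibrations $I'$ and generating trivial cofibrations $J'$.

\begin{theorem}\label{main}
Each of the categories $\dgcat$, $\Talg$ and $\dgex$ has a cofibrantly generated Quillen model structure in which a morphism is a weak equivalence, resp.\ a fibration, if and only if its underlying dg functor is a quasi-equivalence, resp.\ a fibration. The generating sets are $LI$ and $LJ$, where $L$ is respectively the identity, $F$ and $F_1F$. The adjunctions $(F,U)$ and $(F_1,U_1)$ are Quillen adjunctions.
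\end{theorem}

\begin{proof}
By proposition~\ref{colimits}, $\N$ is complete and cocomplete. Quasi-equivalences are closed under retracts and have the two-out-of-three property, because equivalences of graded categories do. A dg functor out of a domain of $I$ or $J$ consists of at most two objects and one cycle, and the forgetful functors preserve $\alpha$-filtered colimits. So the domains of $LI$ and $LJ$ are small.

By adjunction and lemma~\ref{generators}, $LJ$-inj is the class of fibrations and (a) holds. Condition (b) is proposition~\ref{acyclic}. Finally, $U$ and $U_1$ preserve fibrations and weak equivalences by definition.
\end{proof}

\section{Relation with well-generated triangulated categories}
In this section we recall how the model category is applied. For $\A$ in $\dgex$, let $\mathcal{D}_\alpha(\A)$ be the localization of the derived category $\mathcal{D}(\A)$ whose kernel is the localizing subcategory generated by the cones of the maps $\bigoplus_i\widehat{X_i}\to\widehat{Z}$, where $Z$ is the sum of a sequence $(X_i)$.

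Tabuada \cite[Thm.~8.1]{Tab} quotes two statements from Porta's work \cite{Porta}: the categories $\mathcal{D}_\alpha(\A)$ are, up to equivalence, exactly the $\alpha$-compactly generated algebraic triangulated categories, and the weak equivalences are exactly the morphisms which $\mathcal{D}_\alpha$ sends to equivalences. These statements are not proved in \cite{Tab}, and we neither use nor reprove them. They involve only the category $\dgex$ and its weak equivalences, which we have left unchanged.

\begin{remark}
In the second statement $\alpha$ should be uncountable. Indeed $\mathcal{D}_{\aleph_0}(\A)=\mathcal{D}(\A)$. Let $k$ be a field, let $\B$ consist of the bounded complexes with terms $k^n$, with block sums and the usual shifts and cones, and let $\A\subset\B$ consist of those of Euler characteristic zero. The inclusion is not a quasi-equivalence, but it induces an equivalence of derived categories, since $X$ is a summand of $X\oplus X[1]$. Theorem~\ref{main} holds for $\alpha=\aleph_0$ as well.
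\end{remark}

\end{document}
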